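# Optimal Steering of No-Regret Learners with Arbitrary Instruments

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a principal who wants to steer several no-regret learners in a repeated finite game. Existing optimal algorithms pay each agent according to what the *other* agents do. We determine the optimal value for an arbitrary set of instruments, such as subsidies on an agent's own action, capped payments, or information alone. The characterization is a revelation principle: each signal need only contain a recommended action and one nonnegative weight. A single algorithm attains this value without estimating any utility function.

We then find the exact cost of approaching the optimum. If every action can be made dominant in some state, then $2^{2^{O(1/\varepsilon)}}$ signals suffice to come within $\varepsilon$ of it, for any fixed numbers of agents and actions. In particular, the optimum is computable. This bound is tight. With own-action payments, the minimax convergence rate over $T$ rounds is $\Theta(1/\log\log\log T)$, whether or not the principal knows the game.

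## 1 Introduction

A principal who faces learning agents must do more than make a good outcome an equilibrium, because the agents may settle on a different one. The literature on *steering* (Zhang et al., 2024; 2025) removes this difficulty with insurance: an obedient agent is promised a large payment whenever someone else disobeys. Obedience becomes dominant, and the promise is rarely paid out. With this device, Zhang et al. (2025) show that the principal's optimal value is that of the best *correlated equilibrium with payments* (CEP), and that it can be approached at rate $T^{-1/4}$ in an unknown game.

Many principals cannot offer insurance. A subsidy usually depends only on what its recipient does; this is also the payment model in which Zhang et al. (2025) learn utilities. A budget may cap payments, and an information designer has no payments at all. In these cases the CEP value can be out of reach. The usual revelation principle does not help, since it preserves one equilibrium and says nothing about the others. We therefore ask:

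> *What can a principal with given instruments guarantee against arbitrary no-regret agents, and how fast?*

### 1.1 Overview of our results

In our model, the principal draws a payoff-relevant state, such as a profile of payment functions, together with private signals. The agents have no regret for each signal. Let $V$ be the supremum, over all finite signaling schemes, of the principal's payoff in the scheme's *worst* coarse correlated equilibrium.

**Theorem 1.1** (Informal version of Theorems 4.2, 4.3 and 6.1). *For every finite game and every set of instruments, $V$ is the optimal long-run value against no-regret agents. It is approached by schemes whose signals are pairs (recommended action, weight). An algorithm that sees only the principal's own payoffs attains it.*

Weights are unbounded, so this leaves open how large a good scheme must be, and even whether $V$ can be computed. Our main result settles both questions for *rich* instruments, which can make any given action dominant. Own-action payments are rich.

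**Theorem 1.2** (Informal version of Theorems 5.1 and 5.4). *For rich instruments and games of any fixed size, $2^{2^{O(1/\varepsilon)}}$ signals suffice for every equilibrium to give the principal at least $V-\varepsilon$. In one five-agent game with own-action payments, $2^{2^{\Omega(1/\varepsilon)}}$ signals are necessary.*

**Theorem 1.3** (Informal version of Theorems 6.1 and 6.2). *With own-action payments, a principal who does not know the game can guarantee $V-O(1/\log\log\log T)$. In the worst case, a principal who knows the game can guarantee only $V-\Omega(1/\log\log\log T)$.*

The weights are Lagrange multipliers of the regret constraints, and they act as priorities. In an associated zero-sum game, an agent of weight $w$ can afford to disobey only with probability $O(1/w)$. An agent may therefore treat much heavier agents as obedient. Much lighter agents, however, can coordinate with its deviations, and they can exploit anything the weights reveal about the agents' ranks. We show that hiding ranks from such coordination, up to error $\varepsilon$, takes doubly exponentially many levels of weight. Weights grow geometrically with the level and multiply the agents' regret, which gives the third exponential.

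### 1.2 Related research

*Steering* was introduced by Zhang et al. (2024), building on the $k$-implementation of Monderer and Tennenholtz (2004). Zhang et al. (2025) treat unknown normal-form games, and Yorulmaz and Başar (2026) treat unknown extensive-form games. These steering algorithms all let payments depend on other agents' play. For a *single* learner, optimal values under more general instruments were studied by Deng et al. (2019) and Lin and Chen (2025).

*Design under adversarial equilibrium selection* has a long history in economics (Segal, 2003; Winter, 2004; Bergemann and Morris, 2019; Mathevet et al., 2020). Ladders of private signals go back to Rubinstein (1989) and Kajii and Morris (1997). The value of hiding ranks was discovered by Halac et al. (2021). Morris et al. (2024) solve the problem for binary-action supermodular games with a dominance state. Gossner and Veiel (see Veiel, 2025) study canonical information structures for rationalizability in general games. We treat all finite games under the solution concept generated by no-regret learning. To our knowledge, no tight bound on the size of near-optimal schemes was known in this generality.

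Several of our *techniques* have precedents. Reading multipliers as deviations is due to Hart and Schmeidler (1989) and Myerson (1997). Brooks and Du (2024) use duality to obtain one-dimensional signals in robust mechanism design. Theorem 4.3 uses the potential of Blackwell (1956). Lemma 5.3 is related to finite spreadability (Dodos et al., 2021) and to the order-hiding distributions of Gravin et al. (2023), and its choice of a random scale resembles Drucker (2013). The lower bound uses the binary-expansion device of the stepping-up lemma (Erdős et al., 1965).

## 2 Preliminaries

**Notations.** We write $[n]=\{1,\dots,n\}$ and use $\mathbb I\{\cdot\}$ for indicators. Logarithms are base 2. In formal statements, $\lesssim$, $O$ and $\Omega$ hide absolute constants.

**Normal-form games.** There are $n$ agents. Agent $i$ has a finite action set $A_i$ with at least two elements. Let $A=\prod_iA_i$, $m=\max_i|A_i|$ and $M=|A|$. A game $\Gamma$ specifies utilities $U_i:A\to[0,1]$ for the agents and $U_0:A\to[0,1]$ for the principal.

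## 3 Our Problem: Steering with Arbitrary Instruments

An *environment* consists of a finite set $\Theta$ of states, utilities $u_0,\dots,u_n:A\times\Theta\to[0,1]$, and a nonempty polytope $\mathcal D\subseteq\Delta(\Theta)$. A *scheme* $\pi$ is a finitely supported distribution over pairs $(s,\theta)$, where $s=(s_1,\dots,s_n)$ is a signal profile and the marginal of $\theta$ lies in $\mathcal D$. The following are special cases.

- **Own-action payments.** Fix a game $\Gamma$ and a cap $B\ge2$. A state is a profile of functions $P_i:A_i\to\{0,B\}$, and $\mathcal D=\Delta(\Theta)$. Agent $i$ gets $U_i(a)+P_i(a_i)$, and the principal gets $U_0(a)-\sum_iP_i(a_i)$. Mixing states gives all payments in $[0,B]$. To normalize, add $nB$ to the principal's utility and divide all utilities by $1+nB$.
- **Other payment rules.** Any polytope of rules works in the same way, with its vertices as states. Examples are joint-action payments, payments with a small cap, and contracts on a noisy outcome.
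- **No payments.** In information design, $\mathcal D$ contains only the prior. In a Stackelberg game with several followers, $\theta$ is the leader's action.

Each round $t=1,\dots,T$ proceeds as in Section 5 of Zhang et al. (2025).

1. The principal commits to a scheme $\pi^t$.
2. Each agent chooses a strategy $\phi_i^t$ that maps its signals to $\Delta(A_i)$.
3. The pair $(s,\theta)\sim\pi^t$ and independent actions $a_i\sim\phi^t_i(s_i)$ are drawn. The principal observes $u_0(a,\theta)$.

**No-regret agents.** Define the gain from switching to action $b$ by
$$g_i(a,b,\theta)=u_i(b,a_{-i},\theta)-u_i(a,\theta).$$
Note that $|g_i(a,b,\theta)|\le\mathbb I\{a_i\neq b\}$. Let
$$f(\pi,\phi)=\mathbb E\,u_0(a,\theta),\qquad r_{i,s,b}(\pi,\phi)=\mathbb E\big[\mathbb I\{s_i=s\}\,g_i(a,b,\theta)\big].$$
We assume only that, for some constant $C$,
$$\sum_{t'\le t}r_{i,s,b}(\pi^{t'},\phi^{t'})\le C\sqrt T\qquad\text{for all } t\le T \text{ and all } i,s,b.\tag{1}$$
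As in Zhang et al. (2025), the agents may choose their strategies jointly. The principal's objective is $F(T)=\frac1T\sum_tf(\pi^t,\phi^t)$.

**Our benchmark.** An *equilibrium* of $\pi$ is a distribution $\sigma$ over pure strategy profiles with $r(\pi,\sigma)\le0$ in every coordinate. This is Bayesian coarse correlated equilibrium (Hartline et al., 2015). One exists because Bayes–Nash equilibria qualify. Define
$$\operatorname{worst}(\pi)=\min_{\sigma\text{ an equilibrium of }\pi}f(\pi,\sigma),\qquad V=\sup_\pi\operatorname{worst}(\pi).$$
With own-action payments, $V$ can be strictly below the CEP value (Appendix B.4).

**Rich environments.** An environment is *$\gamma$-rich* if, for each $i$ and $b\in A_i$, some distribution in $\mathcal D$ gives probability at least $\gamma$ to a state $\theta$ with $g_i(a,b,\theta)\ge\gamma$ whenever $a_i\ne b$. Own-action payments are rich with $\gamma=\frac{B-1}{1+nB}\ge\frac1{2n+1}$. Information design is rich if each action is strictly dominant in some state of positive probability. We use richness only for quantitative bounds.

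## 4 A Revelation Principle for Steering

### 4.1 Weighted recommendations

A scheme is *weighted* if each signal of agent $i$ is a pair $(b_i,w_i)\in A_i\times[0,\infty)$. The agent *obeys* if it plays $b_i$. Define the *score* of an outcome and the *value* of a weighted scheme by
$$\mathcal L=u_0(a,\theta)+\sum_iw_i\,g_i(a,b_i,\theta),\qquad \operatorname{val}(\pi)=\min_\phi\mathbb E_{\pi,\phi}\,\mathcal L .$$
The minimum is attained at a pure profile. For $\mathcal W\subseteq[0,\infty)$, let $V(\mathcal W)$ be the supremum of $\operatorname{val}$ over schemes with weights in $\mathcal W$. Obedience shows that $V(\mathcal W)\le1$. If $0\in\mathcal W$, then $V(\mathcal W)\ge0$.

Expanding the score shows that, for every weighted $\pi$ and every $\phi$,
$$f(\pi,\phi)\ \ge\ \operatorname{val}(\pi)-\sum_i\sum_{(b,w)}w\;r_{i,(b,w),b}(\pi,\phi).\tag{2}$$
Conversely, multipliers for any scheme can be turned into weights.

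**Lemma 4.1.** *Let $\pi$ be any scheme, let $\lambda_{i,s,b}\ge0$, and put $w_i(s)=\sum_b\lambda_{i,s,b}$. Some weighted scheme $\pi'$, whose weights are among the numbers $w_i(s)$, satisfies*
$$\operatorname{val}(\pi')\ge\min_\phi\big[f(\pi,\phi)+\langle\lambda,r(\pi,\phi)\rangle\big].$$

*Proof.* Draw $(s,\theta)\sim\pi$. Independently for each $i$, draw $b_i$ with probability $\lambda_{i,s_i,b_i}/w_i(s_i)$, or uniformly if $w_i(s_i)=0$. Send the signal $(b_i,w_i(s_i))$.

Given a profile $\phi'$ for this scheme, let $\phi_i(s_i)$ be the distribution of $\phi_i'(b_i,w_i(s_i))$. Conditional on $(s,\theta)$, the recommendation $b_i$ is independent of $a_{-i}$. Hence
$$\mathbb E[w_i\,u_i(b_i,a_{-i},\theta)\mid s,\theta]=\sum_b\lambda_{i,s_i,b}\,u_i(b,\phi_{-i}(s_{-i}),\theta).$$
The action profile has conditional distribution $\phi(s)$. Thus $\mathbb E_{\pi',\phi'}\mathcal L=f(\pi,\phi)+\langle\lambda,r(\pi,\phi)\rangle$. ∎

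**Theorem 4.2** (Revelation principle). *Every weighted scheme has $\operatorname{worst}(\pi)\ge\operatorname{val}(\pi)$. For every scheme $\pi$ with at most $N$ signals per agent, some weighted scheme $\pi'$ with at most $nN$ distinct weights has $\operatorname{val}(\pi')\ge\operatorname{worst}(\pi)$. Consequently, $V=V([0,\infty))$.*

*Proof.* For the first claim, average (2) over an equilibrium. For the second, linear programming duality gives
$$\operatorname{worst}(\pi)=\max_{\lambda\ge0}\min_\phi\,[f(\pi,\phi)+\langle\lambda,r(\pi,\phi)\rangle].$$
Apply Lemma 4.1 to an optimal $\lambda$. ∎

### 4.2 What can no principal exceed?

Adapting the scheme over time does not raise the guarantee. Moreover, a horizon of $T$ makes weights above $\sqrt T$ useless.

**Theorem 4.3.** *In every environment, there are agents who satisfy (1) with $C=4\sqrt{nm}$ and hold every principal to*
$$F(T)\le V\big([0,\sqrt T]\big)+4\sqrt{nm/T}.$$

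*Proof.* Let $v=V([0,\sqrt T])$, and let $x^t$ be the sum of the vectors $(f-v,\,r)$ over the first $t$ rounds. Write $Z_t$ for the Euclidean norm of the positive part of $x^t$.

In round $t$, let $(\alpha,\lambda)$ be the positive part of $x^{t-1}$. If it is zero, the agents play arbitrarily. Otherwise, set $\alpha'=\alpha+Z_{t-1}\sqrt{m/T}$. The multipliers $\lambda/\alpha'$ give weights at most $\sqrt T$. By Lemma 4.1, some pure profile has $f+\langle\lambda,r\rangle/\alpha'\le v$ under $\pi^t$, and the agents play it. In both cases,
$$\alpha(f-v)+\langle\lambda,r\rangle\le Z_{t-1}\sqrt{m/T}.$$

Since $|r_{i,s,b}|\le\Pr[s_i=s]$, the increment has squared norm at most $1+nm$. Therefore
$$Z_t^2\le Z_{t-1}^2+2Z_{t-1}\sqrt{m/T}+1+nm.$$
Summing, $Z=\max_tZ_t$ satisfies $Z^2\le2Z\sqrt{mT}+(1+nm)T$, so $Z\le4\sqrt{nmT}$. This bounds every coordinate of every $x^t$ from above, which proves both claims. ∎

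## 5 How Many Signals Are Needed?

### 5.1 Upper bound

For an integer $L\ge2$, let $K=2^{L4^L}$ and
$$\mathcal W_L=\{0\}\cup\{2^{j/L}: j\in\mathbb Z,\ -L^2\le j\le L^3(K+2)\}.$$
This set does not depend on the environment. It has $2^{2^{O(L)}}$ elements, and its largest element $W_L$ satisfies $\log W_L=2^{2^{O(L)}}$.

**Theorem 5.1.** *In every environment, $V(\mathcal W_L)\to V$ as $L\to\infty$. In every $\gamma$-rich environment,*
$$0\le V-V(\mathcal W_L)\lesssim\frac{n^4M}{\gamma^2L}.$$

Taking $L=O(n^4M/(\gamma^2\varepsilon))$ gives the upper bound in Theorem 1.2. Also, $V(\mathcal W_L)$ is the value of a finite linear program. Hence, in a rich environment with rational data, both $V$ and a near-optimal scheme are computable to any precision.

The proof uses two lemmas. The first says that heavy agents rarely disobey.

**Lemma 5.2.** *Let $\mathcal W\ni0$ be finite. There is a distribution $\sigma'$ over pure profiles such that $\mathbb E_{\pi,\sigma'}\mathcal L\le V(\mathcal W)$ for every scheme $\pi$ with weights in $\mathcal W$. In a $\gamma$-rich environment, it satisfies*
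$$w\Pr_{\phi\sim\sigma'}[\phi_i(b,w)\ne b]\le\gamma^{-2}\qquad\text{for all } i,\ b\in A_i,\ w\in\mathcal W.$$

*Proof.* The first claim is the minimax theorem. For the second, use the distribution and state that richness provides for $(i,b)$. Send $(b,w)$ to agent $i$ in that state, and let all other weights be zero. The expected score is at least $\gamma^2w\Pr[\phi_i(b,w)\ne b]$ and at most 1. ∎

The second lemma constructs increasing random levels that hide their ranks. Seen from any one level, the lower levels look like exchangeable samples whose distribution does not depend on the rank.

**Lemma 5.3** (Hiding ranks). *There are $[K]$-valued random variables $\tau_1,\dots,\tau_n$ and $x,x_1,x_2,\dots$ with the following properties.*

1. *Each $\tau_j$ is uniform, and $\tau_1<\dots<\tau_n$ with probability at least $1-2n2^{-L}$.*
2. *The variable $x$ is uniform, and $x_1,x_2,\dots$ are exchangeable conditional on $x$.*
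3. *For all $j\in[n]$, $t\in[K]$ and $h_1,\dots,h_{j-1}:[K]\to[0,1]$,*
$$\Big|\,\mathbb E\Big[\prod_{l<j}h_l(\tau_l)\,\Big|\,\tau_j=t\Big]-\mathbb E\Big[\prod_{l<j}h_l(x_l)\,\Big|\,x=t\Big]\Big|\lesssim\frac{n^3}L .$$

Only product tests appear in item 3. They are enough because each agent acts on its own signal.

*Proof sketch of Theorem 5.1.* We extend the agents' minimax strategy from $\mathcal W_L$ to all weights. Group the weights into geometric levels. For each level, the extension has a rare event in which that level imitates level $x$ of the original strategy. In that event, higher levels obey and lower levels imitate $x_1,x_2,\dots$. By Lemma 5.3, the resulting score is close to the original strategy's score when the occupied levels are moved to $\tau_1,\tau_2,\dots$. The full proof is in Appendix A. ∎

### 5.2 Lower bound

Consider the following game $\Gamma^*$. Agents 1–4 are *workers* with actions $\{0,+,-,\star\}$. Action $0$ is working, and the other three are ways of shirking. Agent 5 has utility zero, and its action is a ranking of the workers. The principal gets 1 if all four work, and 0 otherwise.

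For the worker of rank $r$, let $e_r$ indicate shirking and let $\chi_r$ indicate $\star$. Let $y_r=\pm1$ if it plays $\pm$, and $y_r=0$ otherwise. With $e_0=0$, its utility is
$$U_{(r)}=\tfrac1{12}\Big[e_r(1+e_{r-1})+\tfrac16\chi_r\psi_r\Big],$$
where
$$\psi_1=y_2y_3+2y_3y_4-2y_2y_4,\qquad\psi_2=-y_3y_4,\qquad\psi_3=\psi_4=0 .$$
Thus working gives 0 and shirking gives between 0 and $1/4$.

We state payoffs for $\Gamma^*$ in these original units. Normalization divides all utilities by the same number, so it leaves weights unchanged and transforms scores affinely.

**Theorem 5.4.** *In $\Gamma^*$ with own-action payments, $V=2/3$. If $\lfloor\log(1+w)\rfloor$ takes at most $N\ge4$ values on $\mathcal W$, then*
$$V(\mathcal W)\le\tfrac23-\Omega(1/\log\log N).$$
*In particular, a scheme with $\operatorname{worst}(\pi)\ge V-\varepsilon$ needs $2^{2^{\Omega(1/\varepsilon)}}$ signals, for small $\varepsilon$.*

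*Proof sketch.* The terms $e_re_{r-1}$ force the principal to order the weights by rank. Action $\star$ is a bet on the signs played by lighter workers. The coefficients in $\psi_1+\psi_2$ sum to zero, so the bets are worthless in total when ranks are hidden. With only $N$ levels, we construct signs that make the bets worth $\Omega(1/\log\log N)$ on *every* ordered quadruple of levels. The full proof is in Appendix B. ∎

## 6 Steering Without Learning the Game

By (2), a weighted scheme earns its value up to an additive regret term. The principal can therefore compare schemes by their payoffs alone.

The schemes with weights in $\mathcal W_L$ lie in a simplex with $d_L=|\Theta|M|\mathcal W_L|^n$ coordinates. On this set, $\operatorname{val}$ is $(1+nW_L)$-Lipschitz in the $\ell_1$ norm. By the standard volume bound, the set has an $\ell_1$-net of radius $1/(L(1+nW_L))$ with at most
$$J_L=\big(3L(1+nW_L)\big)^{d_L}$$
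elements. The net does not depend on the utilities.

**Algorithm 1: Principal's algorithm for steering from its own payoffs**

1. Take the largest $L$ with $J_L\le T^{1/8}$, and let $\pi_1,\pi_2,\dots$ be the net above.
2. Attach the tag $j$ to all signals of $\pi_j$, so that different schemes share no signal.
3. Let $N_j$ be the number of uses of $\pi_j$ so far, and let $X_j$ be the total payoff from those uses.
4. Use each scheme once. In every later round, use a scheme that maximizes $(X_j+T^{3/4})/N_j$.

**Theorem 6.1.** *Let $T$ be large enough in terms of $C$, $M$ and $|\Theta|$. Then $L\gtrsim\log\log\log T$. Against any agents satisfying (1), Algorithm 1 achieves $F(T)\ge V(\mathcal W_L)-2/L$ with probability at least $1-1/T$. This is $V-o(1)$ in every environment. In a $\gamma$-rich environment, it gives*
$$F(T)\ge V-O\Big(\frac{n^4M}{\gamma^2\log\log\log T}\Big).$$

*Proof.* We have $\log\log\log J_L\le O(L)+c$, where $c$ depends only on $M$ and $|\Theta|$. This gives the bound on $L$.

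Let $Y_j$ be the sum of $f(\pi^t,\phi^t)$ over the uses of $\pi_j$ so far. By Azuma's inequality and a union bound, with probability at least $1-1/T$ we have $|X_j-Y_j|\le T^{3/4}/2$ for all $j$ at all times. Assume this event holds. Since $nm|\mathcal W_L|W_L\le J_L\le T^{1/8}$, inequalities (1) and (2) give
$$Y_j\ge N_j\operatorname{val}(\pi_j)-CT^{5/8}\ge N_j\operatorname{val}(\pi_j)-T^{3/4}/2 .$$

So the index of $\pi_j$ in step 4 is always at least $\operatorname{val}(\pi_j)$. The selected scheme therefore has index at least
$$v^*=\max_j\operatorname{val}(\pi_j)\ge V(\mathcal W_L)-1/L.$$
Apply this at the last use of each scheme. At the end, $X_j\ge N_jv^*-T^{3/4}-1$, which also holds trivially if $N_j=1$. Hence $Y_j\ge N_jv^*-2T^{3/4}$. Summing over $j$ gives $F(T)\ge v^*-2T^{-1/8}\ge v^*-1/L$. The remaining claims follow from Theorem 5.1. ∎

Zhang et al. (2025) ask whether agents can be steered without learning their utilities. Theorem 6.1 does so even when the utilities are unidentifiable, for example when an action is dominated by more than the payment cap. It does not remove the dependence on $M$ that motivated their question.

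The rate is optimal, even for a principal who knows the game.

**Theorem 6.2.** *Consider $\Gamma^*$ with own-action payments, and let $T$ be large enough in terms of $B$. There are agents who satisfy (1) with $C=44$ in normalized units and hold every principal to*
$$F(T)\le V-\Omega(1/\log\log\log T).$$

*Proof.* On $[0,\sqrt T]$, the function $\lfloor\log(1+w)\rfloor$ takes $O(\log T)$ values. Combine Theorem 5.4 with Theorem 4.3, using $n=5$ and $m=24$. ∎

The optimal CEP of $\Gamma^*$ also has value $2/3$: a worker who is told to work must be paid at least $1/12$, and this suffices when all four work. So in this game, joint-action and own-action payments reach the same limit. The first do so at rate $O(T^{-1/4})$ (Zhang et al., 2025), and the second at rate $\Theta(1/\log\log\log T)$.

## 7 Conclusions and Future Directions

We characterized optimal steering for arbitrary instruments. For rich instruments, we determined the worst-case number of signals and the worst-case convergence rate. Several questions remain.

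- Our quantitative bounds assume richness. Is $V$ computable in every environment?
- Our lower bound uses five coordinated agents with external regret. The rate may be better with fewer agents, with swap regret, or against specific learning algorithms.
- Repeating a fixed weighted scheme earns its value up to an error of order $T^{-1/2}$, by (2). It would be useful to identify natural games in which small weights are nearly optimal and can be found efficiently.

## A Details omitted from Section 5.1

### A.1 Increasing tuples that look exchangeable

**Lemma A.1.** *Let $D=4^L$. There are random variables $d_1,\dots,d_n$ and an exchangeable sequence $d'_1,d'_2,\dots$, all in $\{0,\dots,D-1\}$, such that $d_1<\dots<d_n$ with probability at least $1-n2^{-L}$, and all $[0,1]$-valued functions $F_1,\dots,F_n$ satisfy*
$$\Big|\mathbb E\prod_jF_j(d_j)-\mathbb E\prod_jF_j(d'_j)\Big|\lesssim n^3/L .$$

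*Proof.* Draw $\ell\in\{0,\dots,L-1\}$ and $y\in\mathbb Z_D$ uniformly. Given these, draw all the following variables independently. Each $d_j$ is uniform in the dyadic interval of length $2^\ell$ that contains $y+j2^\ell \bmod D$. Each $d_j'$ is uniform in the one that contains $y$. The $d_j$ are increasing unless $y+n2^\ell\ge D$, which has probability at most $n2^{-L}$.

Norms and inner products refer to the uniform measure on $\mathbb Z_D$. Let $E_k$ average over dyadic intervals of length $2^k$, or over all of $\mathbb Z_D$ if $2^k\ge D$. Fix $\ell$, let $S_j$ be the shift by $j2^\ell$, and define
$$\nu(G)=\sum_{p\ge1}2^{-p/4}\,\|G-E_{\ell+p}G\|.$$
We claim that, whenever $G=E_\ell G$ and $H=E_\ell H$,
$$|\langle S_jG-G,H\rangle|\le\sqrt{8n}\;\nu(G)\,\nu(H).\tag{3}$$

To prove this, write $G$ as a constant plus $\sum_{p\ge1}G^{(p)}$, where $G^{(p)}=E_{\ell+p-1}G-E_{\ell+p}G$. Do the same for $H$. The constants contribute nothing to (3), and $\|G^{(p)}\|\le\|G-E_{\ell+p}G\|$.

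The function $G^{(p)}$ is constant on dyadic intervals of length $2^{\ell+p-1}$. If $j2^{1-p}\le1$, the shift moves that fraction of each interval into a neighboring one. Hence
$$\|S_j^{\pm1}G^{(p)}-G^{(p)}\|^2\le4j2^{1-p}\|G^{(p)}\|^2\le8n2^{-p}\|G^{(p)}\|^2 .$$
This bound is trivial if $j2^{1-p}>1$. Moving the shift to the factor with the larger index gives
$$|\langle S_jG^{(p)}-G^{(p)},H^{(q)}\rangle|\le\sqrt{8n}\,2^{-(p+q)/4}\|G^{(p)}\|\,\|H^{(q)}\|.$$
Summing over $p$ and $q$ proves (3).

Now let $G_j=E_\ell F_j$ and $H_j=\prod_{k\ne j}G_k$. Since $E_{\ell+p}$ is an orthogonal projection and all functions take values in $[0,1]$,
$$\|H_j-E_{\ell+p}H_j\|\le\Big\|H_j-\prod_{k\neq j}E_{\ell+p}G_k\Big\|\le\sum_k\|G_k-E_{\ell+p}G_k\|.$$
Thus $\nu(H_j)\le\sum_k\nu(G_k)$.

Conditional on $\ell$, the two expectations in the lemma are $\mathbb E_y\prod_jS_jG_j$ and $\mathbb E_y\prod_jG_j$. By Taylor's theorem for the product on $[0,1]^n$, they differ by at most
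$$\sum_j|\langle S_jG_j-G_j,H_j\rangle|+\frac n2\sum_j\|S_jG_j-G_j\|^2\ \le\ 2n\sqrt{8n}\sum_j\nu(G_j)^2 .$$
Here we used (3), Cauchy–Schwarz, and the identity $\|S_jG-G\|^2=-2\langle S_jG-G,G\rangle$.

It remains to average over $\ell$. Martingale differences are orthogonal, so $\sum_\ell\|E_\ell F_j-E_{\ell+p}F_j\|^2\le p$. By Minkowski's inequality, the sum over $\ell$ of $\nu(G_j)^2$ is at most $\big(\sum_p2^{-p/4}\sqrt p\big)^2=O(1)$. The average error is therefore $O(n^{5/2}/L)$. ∎

### A.2 Proof of Lemma 5.3

Let $Q=2^L$, and identify $[K]$ with $\{0,\dots,Q-1\}^D$ in lexicographic order. For a string $z$ and a coordinate $d$, let $R(z,d)$ be the following random string. It copies $z$ before coordinate $d$, has value $z_d-1\bmod Q$ at $d$, and is independently uniform after $d$. If $z$ is uniform, so is $R(z,d)$.

Draw $d_1,\dots,d_n$ from Lemma A.1. Draw $\tau_n$ uniformly, and then draw $\tau_l\sim R(\tau_{l+1},d_l)$ for $l=n-1,\dots,1$. Each $\tau_j$ is uniform and independent of $(d_1,\dots,d_n)$. Also, $\tau_l<\tau_{l+1}$ unless the decremented digit is 0, which has probability $1/Q$. This proves item 1.

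Draw $x$ uniformly and independently of $(d'_l)_l$. Given these, draw $x_l\sim R(x,d_l')$ independently. This proves item 2.

Suppose the $d_l$ are increasing. For $l<j$, the string $\tau_{l+1}$ then agrees with $\tau_j$ up to and including coordinate $d_l$. So, given the $d_l$ and $\tau_j=t$, the strings $\tau_l$ with $l<j$ are independent with distributions $R(t,d_l)$. Apply Lemma A.1 with $F_l(d)=\mathbb E\,h_l(R(t,d))$ for $l<j$ and $F_l=1$ otherwise. The event that the $d_l$ are not increasing adds an error of at most $n2^{-L}$. This proves item 3. ∎

### A.3 Proof of Theorem 5.1

Theorem 4.2 gives $V(\mathcal W_L)\le V$. Fix a weighted scheme $\pi$. Let $\bar w$ denote $w$ rounded down to the infinite grid $\{0\}\cup\{2^{j/L}:j\ge-L^2\}$, so that
$$0\le w-\bar w\le\bar w/L+2^{-L}.\tag{4}$$
For large $L$, rounding puts the weights of $\pi$ in $\mathcal W_L$ and changes each score by $o(1)$. Merging signals only restricts the agents. So $\liminf_LV(\mathcal W_L)\ge\operatorname{val}(\pi)$, which proves convergence.

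Now assume richness. Put
$$\beta=\gamma^{-2},\qquad\eta=2nmL^3\beta2^{-L}\lesssim nm\beta/L.$$
If $\eta>1$, the claimed bound is trivial, so assume $\eta\le1$. Let $\sigma'$ be given by Lemma 5.2 for $\mathcal W_L$. We will build a strategy $\sigma$ that holds $\pi$ to a score of $V(\mathcal W_L)+O(n^4M\beta/L)$.

**Step 1: Levels.** Let $\Lambda=2^{L^2}$. For an offset $o\in\{0,\dots,L^3-1\}$, put $c_k=2^{o/L}\Lambda^k$. Level 0 is $[0,c_1)$, and level $k\ge1$ is $[c_k,c_{k+1})$. Each positive level contains $L^3$ grid weights, and multiplication by $\Lambda$ maps them onto those of the next level. The grid weights of levels $0,\dots,K$ belong to $\mathcal W_L$.

Call a grid weight of level $k$ *marginal* if it is at least $2^{-L}c_{k+1}$. A fixed weight is marginal for at most $L^2$ offsets. We can therefore fix $o$ so that
$$\Pr_\pi[\text{some }\bar w_i\text{ is marginal}]\le n/L.\tag{5}$$

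Let $\mu_k=nmL^3\beta/c_k$. For $k\in[K]$, let $\mathcal E_k$ be the set of profiles in which some agent disobeys some signal of level $k$. Lemma 5.2 and a union bound give $\sigma'(\mathcal E_k)\le\mu_k$. Every non-marginal weight $w$ of level $k\ge0$ satisfies
$$\max\{w,1\}\sum_{k'>k}\mu_{k'}\le2^{-L}c_{k+1}\cdot2\mu_{k+1}=\eta.\tag{6}$$

**Step 2: The strategy.** We define $\sigma$ on grid weights as a sum of measures, which we call *pieces*. In every piece, signals with marginal weights are obeyed.

For piece $k\ge1$, draw $\phi'\sim\sigma'$ and, independently, $(x,x_1,x_2,\dots)$ from Lemma 5.3. Multiply this distribution by the density $\Lambda^{x-k}\,\mathbb I\{\phi'\in\mathcal E_x\}$. On a non-marginal signal $(b,w)$ of level $k'$, agent $i$ plays
$$\begin{cases}b&\text{if }k'>k,\\ \phi'_i(b,\,w\Lambda^{x-k})&\text{if }k'=k,\\ \phi'_i(b,\,w\Lambda^{x_{k'}-k'})&\text{if }1\le k'<k,\\ \phi_i'(b,w)&\text{if }k'=0.\end{cases}$$
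Piece $k$ has mass at most $\mathbb E[\Lambda^{x-k}\mu_x]=\mu_k$. By (6), these masses sum to at most $\eta\le1$.

Piece 0 has the remaining mass. In it, the agents draw $\phi'\sim\sigma'$, follow $\phi'$ on non-marginal signals of level 0, and otherwise obey.

A signal of level $k$ is obeyed in all pieces below $k$. Applying Lemma 5.2 to piece $k$ and (6) to the higher pieces gives, for every grid weight,
$$w\Pr_{\phi\sim\sigma}[\phi_i(b,w)\ne b]\le\beta+\eta\le2\beta.\tag{7}$$

**Step 3: Comparing scores.** Fix $(b,w,\theta)$ in which all weights are non-marginal grid weights. Let $k_1<\dots<k_r$ be the distinct positive levels that occur, and let $k_0=0$. Define $w^\tau$ by multiplying the weights of level $k_j$ by $\Lambda^{\tau_j-k_j}$ for each $j\ge1$. These weights are non-marginal and lie in $\mathcal W_L$. We claim that
$$\big|\mathbb E_\sigma[\mathcal L\mid b,w,\theta]-\mathbb E_\tau\mathbb E_{\sigma'}[\mathcal L\mid b,w^\tau,\theta]\big|\lesssim n^4M\beta/L.\tag{8}$$

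Let $a^{(j)}$ be the profile in which each agent $i$ of levels $k_0,\dots,k_j$ plays $\phi'_i(b_i,w_i^\tau)$ and the others obey. For an agent $i$ of level $k_j$, define
$$I_i=\mathbb E_{\tau,\sigma'}\big[w_i^\tau\,g_i(a^{(j)},b_i,\theta)\big].$$
Let $I_0=\mathbb E_{\sigma'}u_0(a^{(0)},\theta)$. We show that both scores in (8) are close to $I_0+\sum_iI_i$, term by term.

*The score under $\sigma'$.* The action profile equals $a^{(0)}$ outside $\bigcup_{k\ge1}\mathcal E_k$. By (6), the principal's term and each level-0 term are within $2\eta$ of the corresponding $I$.

Now let $i$ have level $k_j$ with $j\ge1$. If $\tau$ is increasing, the action profile equals $a^{(j)}$ outside $\bigcup_{k>\tau_j}\mathcal E_k$, so the error is at most $2\eta$ by (6). For any other $\tau$, the error is at most $2\beta$ by Lemma 5.2. The total error for this term is $O(\eta)$.

*The score under $\sigma$.* Piece 0 plays $a^{(0)}$. By (6), the principal's term and each level-0 term are again within $2\eta$ of the corresponding $I$.

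Let $i$ have level $k_j$ with $j\ge1$. Lower pieces contribute zero to its term, and higher pieces contribute at most $\eta$ in absolute value. Piece $k_j$ contributes
$$\mathbb E\big[w_i\Lambda^{x-k_j}\,g_i(\tilde a,b_i,\theta)\big],\tag{9}$$
where $\tilde a$ is $a^{(j)}$ with $(\tau_1,\dots,\tau_{j-1},\tau_j)$ replaced by $(x_{k_1},\dots,x_{k_{j-1}},x)$. We have dropped the indicator of $\mathcal E_x$ because $g_i$ vanishes outside that event. By exchangeability, we may replace each $x_{k_l}$ by $x_l$.

To compare (9) with $I_i$, fix $\phi'$ and condition on $x=t$ and $\tau_j=t$, respectively. For each $a\in A$, the indicator of $a^{(j)}=a$ is a constant in $\{0,1\}$ times a product $\prod_{l<j}h_l(\tau_l)$ of indicators. By Lemma 5.3, the two conditional expectations of $g_i$ differ by $O(Mn^3/L)$. Both are zero unless $\phi_i'$ disobeys the signal $(b_i,w_i\Lambda^{t-k_j})$. Multiply by the weight $w_i\Lambda^{t-k_j}$ and average over $\phi'$ and the uniform $t$. By Lemma 5.2, (9) is within $O(\beta Mn^3/L)$ of $I_i$.

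Summing over the $n+1$ terms proves (8).

**Step 4: Conclusion.** Against $\pi$, let the agents round their weights down and play $\sigma$. By (4) and (7), using $\bar w$ in place of $w$ in the score changes its expectation by $O(n\beta/L)$.

Define a scheme $\pi'$ as follows. Draw $(b,w,\theta)\sim\pi$ and an independent $\tau$. Send $(b,\bar w^\tau)$ if no $\bar w_i$ is marginal, and send $(b,0)$ otherwise. The distribution of $\theta$ is unchanged, and all weights lie in $\mathcal W_L$.

When some weight is marginal, the expected score under $\sigma$ is at most $1+2n\beta$ by (7), and the score in $\pi'$ is nonnegative. Combining this with (5) and (8),
$$\operatorname{val}(\pi)\le\mathbb E_{\pi,\sigma}\mathcal L\le\mathbb E_{\pi',\sigma'}\mathcal L+O(n^4M\beta/L)\le V(\mathcal W_L)+O(n^4M\beta/L).$$
Take the supremum over $\pi$ and apply Theorem 4.2. ∎

## B Details omitted from Section 5.2

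### B.1 Signs that detect ranks

**Lemma B.1.** *On any ordered set of at most $N\ge4$ points, there are random signs $X(k,k')$, for $k>k'$, with the following property. For all $k_1>k_2>k_3>k_4$, the correlations $c_{ijl}=\mathbb E[X(k_i,k_j)X(k_i,k_l)]$ satisfy*
$$\Delta:=c_{123}+2c_{134}-2c_{124}-c_{234}\gtrsim1/\log\log N .$$

*Proof.* Let $D=\lceil\log N\rceil$ and $H=\lceil\log D\rceil$. Identify the points, in order, with integers in $\{0,\dots,2^D-1\}$. For $k\ne k'$, let $\delta(k,k')\in[D]$ be the least $j$ with $\lfloor k/2^j\rfloor=\lfloor k'/2^j\rfloor$. For $k>k'>k''$, the binary expansions show that
$$\delta(k,k')\ne\delta(k',k''),\qquad\delta(k,k'')=\max\{\delta(k,k'),\delta(k',k'')\}.$$

Draw $\rho$ uniformly from $\{1,2,4,\dots,2^H\}$, and draw $o$ uniformly from $[\rho]$. One fair coin selects which of the following rules labels all pairs $(k,k')$:
$$\Big\lfloor\frac{\delta(k,k')+o}\rho\Big\rfloor\qquad\text{or}\qquad\Big(\delta(k,k'),\ \big\lfloor k'/2^{\delta(k,k')-o}\big\rfloor\Big).$$
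Give each label an independent uniform sign, and let $X(k,k')$ be the sign of the pair's label. Then $c_{ijl}$ is the probability that $(k_i,k_j)$ and $(k_i,k_l)$ have the same label.

Let $h$ be the odd function with $h(e)=\mathbb E_\rho\min\{1,e/\rho\}$ for $e\ge0$. Put $e=\delta(k_j,k_l)-\delta(k_i,k_j)$, which is nonzero.

- If $e>0$, the labels agree with probability $1-h(e)$ under the first rule, and never under the second.
- If $e<0$, they always agree under the first rule. Under the second they agree exactly when $o\le|e|$, which has probability $h(|e|)$.

In both cases, $c_{ijl}=(1-h(e))/2$. Writing $\delta_r=\delta(k_r,k_{r+1})$, we obtain
$$2\Delta=-h(\delta_2-\delta_1)-2h(\delta_3-\max\{\delta_1,\delta_2\})+2h(\max\{\delta_2,\delta_3\}-\delta_1)+h(\delta_3-\delta_2).$$

Let $p=|\delta_2-\delta_1|\ge1$ and $q=|\delta_3-\delta_2|\ge1$. If $(\delta_1,\delta_2,\delta_3)$ is not monotone, the expression equals $h(p)+h(q)$. The scale $\rho=1$ alone makes this at least $2/(H+1)$.

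If it is monotone, in either direction, the expression equals $2h(p+q)-h(p)-h(q)$. Every scale $\rho$ contributes a nonnegative amount. Since $p+q\le D$, some scale satisfies $p+q\le\rho<2(p+q)$, and its term is $(p+q)/\rho>1/2$.

So $\Delta\ge1/(4(H+1))$ in all cases. ∎

### B.2 The bound on $V(\mathcal W)$ in Theorem 5.4

For a weight $w$, put $z=1+w$ and call $k=\lfloor\log z\rfloor$ its *position*. The agents draw $\xi$ uniformly from $(0,1]$. Independently, they draw the signs of Lemma B.1 on the positions that occur in $\mathcal W$. Let $k^*$ be the integer with $2^{-k^*-2}<\xi\le2^{-k^*-1}$.

Agent 5 always obeys, and workers obey all recommendations to shirk. A worker with signal $(0,w)$ acts as follows.

- If $\xi>1/z$, it works.
- If $2^{-k-1}-\frac1{4z}<\xi\le2^{-k-1}$, it plays $\star$.
- Otherwise, it plays the sign $X(k^*,k)$ if this is defined, and $+$ if not.

Since $2^k\le z<2^{k+1}$, the second case implies both $\xi<1/z$ and $k^*=k$. The worker shirks with probability $1/z$ and plays $\star$ with probability $1/(4z)$.

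Fix any recommendations $b$, weights $w$ and payments $P$. The part of the score that involves $P_i$ is $-P_i(b_i)$ if $i$ obeys, and at most $w_iP_i(b_i)$ otherwise. Agent $i$ disobeys with probability at most $1/(1+w_i)$, so this part has nonpositive expectation. We may discard it.

If some worker is told to shirk, then $U_0=0$. All other terms are nonpositive, so the expected score is at most 0.

Otherwise, index the workers by their ranks in $b_5$. Since $U_0+\sum_rU_{(r)}\le1$ at every profile, the expected score is at most
$$\mathbb EU_0-\sum_rw_r\,\mathbb EU_{(r)}\le1-\sum_rz_r\,\mathbb EU_{(r)}=\frac23-\frac{Y}{12},$$
where
$$Y=\sum_{r=2}^4\min\Big\{1,\frac{z_r}{z_{r-1}}\Big\}+\frac{\mathbb E[\psi_1\mid\chi_1=1]+\mathbb E[\psi_2\mid\chi_2=1]}{24}.$$

If $k_r\ge k_{r-1}$ for some $r$, then $z_r/z_{r-1}>1/2$, and $Y\ge\frac12-\frac6{24}=\frac14$.

Otherwise, $k_1>k_2>k_3>k_4$. When rank $r$ plays $\star$, we have $k^*=k_r$ and $\xi\le2^{-k_j-2}$ for every $j>r$. So rank $j$ plays $X(k_r,k_j)$. The numerator of the last fraction is therefore $\Delta$, and $Y\gtrsim1/\log\log N$.

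The expected score is thus at most $\frac23-\Omega(1/\log\log N)$ for every $(b,w,P)$, which bounds $V(\mathcal W)$. By Theorem 4.2, a scheme with at most $N$ signals per agent has
$$\operatorname{worst}(\pi)\le\tfrac23-\Omega(1/\log\log(5N)).$$
In particular, $V\le2/3$.

### B.3 The value of $\Gamma^*$ is at least $2/3$

Use Lemma 5.3 with four levels $\tau_1,\dots,\tau_4$. Let $\Lambda=2^L$ and $\mathcal W=\{0,\Lambda,\dots,\Lambda^{K+1}\}$. Let $\sigma'$ be given by Lemma 5.2. Since $\gamma\ge1/11$, a signal of weight $w>0$ is disobeyed with probability $O(1/w)$.

Consider the following scheme. Agent 5 is recommended a uniformly random ranking $b_5$, with weight $\Lambda^{K+1}$. Independently, draw $\tau$. The worker of rank $r$ is told to work, with weight $w_r=\Lambda^{\tau_{5-r}}$. Each worker is paid $1/12$ for working, and there are no other payments.

We evaluate the score against $\sigma'$. Agent 5's own term is zero. All worker weights are at most $\Lambda^K$, so treating agent 5 as obedient changes the expected score by $O(1/\Lambda)$. All workers work with probability $1-O(1/\Lambda)$, and payments total at most $1/3$. Hence
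$$V(\mathcal W)\ge\frac23-O(1/\Lambda)-\frac1{12}\sum_r\mathbb E\Big[w_r\Big(e_re_{r-1}+\tfrac16\chi_r\psi_r\Big)\Big].$$

For $r\ge2$ and increasing $\tau$, we have $\mathbb E[w_re_re_{r-1}\mid\tau]\lesssim w_r/w_{r-1}\le1/\Lambda$. For other $\tau$, this quantity is $O(1)$. So these terms total $O(2^{-L})$.

It remains to bound the bets. For distinct workers $i,j,l$, now indexed by name, define
$$c(i,j,l)=\mathbb E\big[\Lambda^x\,\mathbb I\{\phi'_i(0,\Lambda^x)=\star\}\;y(\phi'_j(0,\Lambda^{x_1}))\;y(\phi'_l(0,\Lambda^{x_2}))\big],$$
where $\phi'\sim\sigma'$ and $y(\cdot)\in\{0,\pm1\}$ is the sign of an action.

Fix a ranking in which $i$ precedes $j$ and $l$. Condition on $\phi'$ and on the level of $i$. Write each sign as a difference of two indicators, and apply items 2 and 3 of Lemma 5.3. Since $w_i\Pr[a_i=\star\mid w_i]=O(1)$, we obtain
$$\mathbb E\big[w_i\,\mathbb I\{a_i=\star\}\,y(a_j)\,y(a_l)\mid b_5\big]=c(i,j,l)+O(1/L).$$

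Under a uniform ranking, any three given ranks are held by a uniformly random ordered triple of workers. So each of the four monomials in $w_1\chi_1\psi_1+w_2\chi_2\psi_2$ has the same expectation, up to $O(1/L)$. Their coefficients sum to $1+2-2-1=0$.

Therefore $V\ge V(\mathcal W)\ge\frac23-O(1/L)$ for every $L$. Together with Appendix B.2, this proves Theorem 5.4. ∎

### B.4 The value can be below the CEP value

Take two workers who each get $1/2$ if both shirk, and 0 otherwise. The principal gets 1 if both work, and 0 otherwise. Working is a Nash equilibrium, so the optimal CEP has value 1.

With own-action payments, let the workers obey recommendations to shirk, and disobey a recommendation to work exactly when $\xi\le1/z_i$. As in Appendix B.2, the payment terms can be discarded, and the score is at most 0 if someone is told to shirk. Otherwise it is at most
$$1-\frac{z_1+z_2}{2\max\{z_1,z_2\}}\le\frac12 .$$
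Hence $V\le1/2$.
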